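\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, slashed}
\newcommand{\Hca}{\mathcal{H}}
\newcommand{\Cca}{\mathcal{C}}
\newcommand{\Lca}{\mathcal{L}}
\newcommand{\dsl}{\slashed{\partial}}

\title{A Calculable Radiative Mass for a Two Component Fermion
in Stochastic Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\baselineskip=18pt

\begin{abstract}
Broken stochastic supersymmetry has been proposed as a source of small neutrino
masses. We show that it can give a mass to a single Weyl fermion, with no right
handed partner and with chiral symmetry exact. In a renormalizable model the one
loop mass is obtained in closed form, and no mass counter term is needed at any
order. We also show that, for every linear driving of the bosons, such a mass is
accompanied by a singularity which the spectral representation forbids.
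\end{abstract}

The standard model has only left handed neutrinos and leaves them massless,
whereas oscillation experiments require at least two non zero masses. The
familiar remedies change the Lagrangian. One either adds right handed fields and
obtains a Dirac mass, or gives up lepton number and obtains a Majorana mass. In
the perturbation expansion of conventional quantum field theory (CQFT) there is
no third choice, because a lone Weyl field with an unbroken $U(1)$ symmetry stays
massless.

A Majorana mass can be made small by the see-saw mechanism \cite{Mink} or by
generating it in loops \cite{Zee}. Masses that respect chiral symmetry have also
been considered. Cohen and Glashow \cite{CG} introduce one through a nonlocal
term that violates Lorentz invariance. Symmetric mass generation \cite{SMG}
produces one from strong interactions among an anomaly free set of fermions.

Kapoor \cite{K1} proposed to look for the mass in the quantization scheme. The
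Parisi Wu stochastic quantization method (SQM) \cite{PW,DH} reproduces CQFT as
long as stochastic supersymmetry holds. He argued that SQM needs four component
Dirac fermions, that it breaks chiral symmetry for every kernel, and that in an
axial vector theory a counter term
$\epsilon_{\mu\nu\lambda\sigma}\pi_\mu A_\nu\partial_\lambda A_\sigma$ breaks the
supersymmetry. From this he expected calculable radiative masses. The axial model
was pursued in \cite{K2,K3}. To our knowledge no mass has been computed in this
approach, and it has not been shown that one would be non zero or finite.

In this letter a mass is computed, and it turns out that neither Dirac fermions
nor chiral symmetry breaking are needed. Three results will be established, all
within perturbation theory, for one Weyl field coupled to massive bosons whose
Langevin equation contains an additional linear force.

(A) {\it With chiral symmetry exact, the squared pole mass of the fermion at one
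loop is an integral of the amount by which the bosons violate the fluctuation
dissipation relation, Eq.~(\ref{master}).}

(B) {\it In a Yukawa model with softly broken stochastic supersymmetry this mass
is non zero and is given by Eq.~(\ref{mass}). The model is renormalizable, and it
needs no fermion mass counter term at any order.}

(C) {\it Whenever the mass in (A) is non zero, the lowest order three point
function has a pole that cannot occur in a theory with a positive Hamiltonian.
The $\pi AA$ term of \cite{K1} produces a pole of the same kind.}

We begin with the formalism. The Euclidean $\gamma$ matrices are Hermitian,
$P_\pm=(1\pm\gamma_5)/2$, and $\Cca=-\Cca^T$ obeys
$\Cca\gamma_\mu\Cca^{-1}=-\gamma_\mu^T$. The Weyl field and its conjugate are
written as the two halves $P_+\Psi$ and $P_-\Psi$ of one column. The row
$\bar\Psi=\Psi^T\Cca$ is not a new variable. For real bosons $\phi_a$, which may
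be scalars or components of a vector, the action and the fermion kernel are
\begin{equation}
 S=\int d^4x\left[\tfrac12\bar\Psi D\Psi+L'(\phi)\right],\qquad
 D=\dsl+\phi_aY_a,\qquad K=-\dsl+\phi_aH_a . \label{action}
\end{equation}
The constant matrices $Y_a$ and $H_a$ are combinations of $1$, $\gamma_5$ and
$\gamma_\mu\gamma_5$, so that $\Cca D$ and $K\Cca^{-1}$ are antisymmetric. The
choice $H_a=Y_a^\dagger$ gives the well known kernel $K=D^\dagger$
\cite{Kernel,DH}. The Langevin equations and noise averages are
\begin{eqnarray}
 \partial_t\phi_a&=&-r\frac{\delta S}{\delta\phi_a}+F_a+\eta_a,\qquad
 \partial_t\Psi\;=\;-KD\Psi+\theta, \label{langevin}\\
 \langle\eta_a(x,t)\eta_b(x',t')\rangle&=&
 2r\,\delta_{ab}\,\delta(x-x')\delta(t-t'),\\
 \langle\theta(x,t)\bar\theta(x',t')\rangle&=&2K(x,x')\,\delta(t-t'),
\end{eqnarray}
where $r>0$ and $F$ is the additional force. Green functions are the equal time
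averages in the stationary state. They are computed in the operator formalism
\cite{NY} with the weight $e^{-\Lambda}$, where
\begin{eqnarray}
 \Lambda&=&\int d^4x\,dt\left(\pi_a\partial_t\phi_a
 +\bar\omega\,\partial_t\Psi-\Hca\right), \label{Lambda}\\
 \Hca&=&r\pi_a\pi_a-r\pi_a\frac{\delta S}{\delta\phi_a}+\pi_aF_a
 +\bar\omega K\omega-\bar\omega KD\Psi ,
\end{eqnarray}
and $\pi$, $\omega$ are the stochastic momenta. Closed loops of retarded lines
vanish. As an ultraviolet cutoff we attach to every leg of the interaction terms
in $S$ and $K$ a smooth form factor of compact support in $p^2$, equal to one
below the cutoff. When an infrared cutoff is needed we use a box in which the
fermion is antiperiodic.

The free kernel $-i\slashed p$ is invertible for $p\neq0$, so these equations
describe a single Weyl field consistently. They also respect chiral symmetry.
Suppose that $S$ is invariant under $\Psi\to e^{i\alpha\gamma_5}\Psi$ together
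with a rotation of the bosons, so that
$D\to e^{-i\alpha\gamma_5}De^{-i\alpha\gamma_5}$. If $H_a$ is a fixed multiple of
$Y_a^\dagger$, then $K\to e^{i\alpha\gamma_5}Ke^{i\alpha\gamma_5}$. Every term of
$\Lambda$ is then invariant under
\begin{equation}
 \Psi\to e^{i\alpha\gamma_5}\Psi,\qquad \omega\to e^{-i\alpha\gamma_5}\omega,
 \label{chiral}
\end{equation}
provided that $\pi$ and $F$ rotate like $\phi$. The first two premises of
\cite{K1} therefore do not hold for this kernel. Invariance under (\ref{chiral})
and under Euclidean motions is assumed from now on.

We shall use the standard equivalence with CQFT at $F=0$ \cite{DH}. Since $K$ does
not depend on $\Psi$, the generator of (\ref{langevin}) at $F=0$ can be written as
\begin{equation}
 \Lca O=e^{S}\left[r\frac{\partial}{\partial\phi_i}
 \left(e^{-S}\frac{\partial O}{\partial\phi_i}\right)
 +\frac{\partial}{\partial\Psi_j}\left(e^{-S}(K\Cca^{-1})_{ij}
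 \frac{\partial O}{\partial\Psi_i}\right)\right], \label{generator}
\end{equation}
where $i,j$ include the position. Averages with the weight $e^{-S}$ thus satisfy
the stationarity conditions $\langle\Lca O\rangle=0$. These conditions fix all
moments order by order, because in the box the free generator is triangular in the
degree of $O$ and its diagonal blocks of positive degree are invertible. Hence for
$F=0$ the Green functions are those of CQFT for all $r$ and $H_a$. By breaking of
stochastic supersymmetry we mean that $F$ is not a gradient. A smaller
supersymmetry can survive in such systems \cite{SW}, but it will play no role
here.

We now derive (A). Let $F$ be local and linear in $\phi$, and let
$\langle\phi\rangle=0$. The free bosons obey
$\partial_t\phi=-\Omega(k)\phi+\eta$. They are taken to be massive, in the sense
that the real parts of the eigenvalues of $\Omega(k)$ have a positive lower bound.
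For $t>0$ their response to a source and their correlation
$\langle\phi_a(t)\phi_b(0)\rangle$ are the matrices
$R(k,t)=re^{-\Omega t}$ and $C(k,t)=e^{-\Omega t}C(k,0)$. A gradient force gives
the fluctuation dissipation relation $R+\partial_tC=0$. We measure its violation
by
\begin{equation}
 X(k,s)=\int_0^\infty dt\,e^{-st}\,(R+\partial_tC)
 =(s+\Omega)^{-1}\left[r-\Omega\,C(k,0)\right]. \label{X}
\end{equation}
An integration by parts gives
\begin{equation}
 \int_0^\infty dt\,e^{-st}\,(sC+R)=C(k,0)+X(k,s). \label{parts}
\end{equation}

The free fermion has response $e^{-q^2t}$ and correlation $G_0(q)e^{-q^2|t|}$,
where $G_0(q)=-i\slashed q/q^2$. The drift $KD\Psi$ contains the two boson vertex
$H_aY_b$ and the one boson vertex
\begin{equation}
 V_a(p,q)=-i\slashed p\,Y_a+H_a\,i\slashed q ,
\end{equation}
which takes the fermion from momentum $q$ to $p$. Write the full response at
frequency $\nu$ as $[p^2-i\nu+\Sigma(p,\nu)]^{-1}$. With $k=p-q$ and
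$\int_q=\int d^4q/(2\pi)^4$, the one loop self energy is
\begin{eqnarray}
 \Sigma(p,\nu)&=&H_aY_b\int_kC_{ab}(k,0)
 -\int_qV_a(p,q)\int_0^\infty dt\,e^{(i\nu-q^2)t} \nonumber\\
 &&\qquad\times\left[V_b(q,p)\,C_{ab}(k,t)+G_0(q)Y_b\,R_{ab}(k,t)\right].
 \label{Sigma}
\end{eqnarray}
The first term closes the two boson vertex on itself. In the second the fermion
responds to a fluctuation of the boson. In the third the boson responds to the
source $-\frac12\bar\Psi Y_b\Psi$. There are no other terms. The noise vertex
$\bar\omega\phi_aH_a\omega$ could enter only through a closed retarded loop, and
the fermion tadpole is odd in its momentum.

At $p=0$ we have $V_a(0,q)V_b(q,0)=q^2H_aY_b$ and $V_a(0,q)G_0(q)=H_a$. The time
integral at $\nu=0$ is then (\ref{parts}) with $s=k^2$. The terms $C(k,0)$ cancel,
and
\begin{equation}
 \Sigma(0,0)=-H_aY_b\int_kX_{ab}(k,k^2). \label{Sigma0}
\end{equation}

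It remains to relate (\ref{Sigma0}) to the four dimensional propagator
$G=\langle\Psi\bar\Psi\rangle$. Chiral and rotation invariance give
$\Sigma=\Sigma_+P_++\Sigma_-P_-$ with scalar functions $\Sigma_\pm$. They also
make the correction to the noise proportional to $\slashed p$, with a coefficient
that we call $n$. Dyson's equation reads
\begin{equation}
 P_+G(p)=-iP_+\slashed p\int\frac{d\nu}{2\pi}\,
 \frac{2+n(p^2,\nu)}
 {[p^2-i\nu+\Sigma_+(p^2,\nu)]\,[p^2+i\nu+\Sigma_-(p^2,-\nu)]}.
\end{equation}
In every one loop graph the external momentum and frequency can be routed through
the massive boson line. Hence $\Sigma_\pm$ and $n$ are analytic near $p^2=\nu=0$.
In this neighbourhood the integrand has two poles, which to leading order lie at
$\nu=\mp i[p^2+\Sigma_\pm(0,0)]$. They pinch the contour when
$2p^2+\Sigma_++\Sigma_-=0$. Taking the residue at one of them, we find
\begin{equation}
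 G(p)\simeq\frac{-i\slashed p}{p^2+m^2},\qquad
 m^2=-\frac14\,{\rm tr}(H_aY_b)\int_kX_{ab}(k,k^2). \label{master}
\end{equation}
The corrections to the residue are of second order in the couplings, and those to
$m^2$ are of fourth order. This proves (A). The formula resembles the equality of
Harada and Sasa \cite{HS}, in which a different integral of the same violation
gives the rate of dissipation.

The mass in (\ref{master}) is not a Majorana mass, since $G$ anticommutes with
$\gamma_5$. Indeed $P_+G\simeq P_+(i\slashed p+m)^{-1}P_-$ is the propagator of
one chirality of a free Dirac field, a form also met in symmetric mass generation
\cite{SMG,GS}. Chiral symmetry does not prevent it because the corresponding five
dimensional operator is $\bar\omega\Psi$, which is invariant under
(\ref{chiral}). The mass does require a kernel that depends on the bosons. For an
axial gauge field this is automatic, since covariance of $K$ forces
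$H_\mu=Y_\mu^\dagger$.

For (B) we take two scalars, put $\Phi=(\phi_1+i\gamma_5\phi_2)/\sqrt2$ and
$\phi^2=\phi_a\phi_a$, and choose
\begin{eqnarray}
 L'&=&\frac12(\partial_\mu\phi_a)^2+\frac12M^2\phi^2+\frac{g}{4!}(\phi^2)^2,
 \nonumber\\
 D&=&\dsl+y\Phi,\qquad K\;=\;-\dsl+h\Phi^\dagger,\qquad
 F_a\;=\;\kappa\,\epsilon_{ab}\phi_b , \label{model}
\end{eqnarray}
with real couplings, $hy>0$ and $\epsilon_{12}=-\epsilon_{21}=1$. The symmetry
(\ref{chiral}) holds with $\Phi\to e^{-2i\alpha\gamma_5}\Phi$. The force turns the
scalars at the rate $\kappa$, which has the dimension of a squared mass.
Rotational forces that preserve $e^{-S}$ are used to speed up sampling \cite{OI}.
The present one does not preserve it, because it leaves the fermion behind.

With $E=k^2+M^2$ we have $\Omega=rE-\kappa\epsilon$ and $C(k,0)=1/E$. Also
$H_aY_a=hy$ and $H_aY_b\epsilon_{ab}=ihy\gamma_5$, so that contraction with
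$H_aY_b$ replaces $\epsilon$ by $i\gamma_5$. Therefore
\begin{equation}
 X(k,s)=\frac{\kappa\epsilon}{E\,(s+rE-\kappa\epsilon)},\qquad
 \Sigma(0,0)=-hy\int_k\frac{i\kappa\gamma_5}{E\,(k^2+rE-i\kappa\gamma_5)}.
 \label{modelX}
\end{equation}
The part of $\Sigma(0,0)$ proportional to $\gamma_5$ diverges logarithmically, but
it drops out of the trace. What remains is convergent and positive:
\begin{equation}
 m^2=hy\int_k\frac{\kappa^2}{E\left[(k^2+rE)^2+\kappa^2\right]}. \label{massint}
\end{equation}
To evaluate it, write $k^2+rE-i\kappa=(1+r)(k^2+zM^2)$ in (\ref{modelX}) and use
\[
 \int_0^N\frac{v\,dv}{(v+1)(v+z)}=\ln N+\frac{z\ln z}{1-z}+O(1/N).
\]
The result is
\begin{equation}
 m^2=\frac{hy}{16\pi^2}\,\frac{\kappa}{1+r}\;{\rm Im}\,\frac{z\ln z}{1-z},
 \qquad z=\frac{r-i\kappa/M^2}{1+r}. \label{mass}
\end{equation}
For $|\kappa|\ll rM^2$ it takes the see-saw form
\begin{equation}
 m^2\simeq\frac{hy}{16\pi^2}\,\frac{\kappa^2}{M^2}
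 \left[\ln\left(1+\frac1r\right)-\frac1{1+r}\right].
\end{equation}
The simplest choice, $K=D^\dagger$ and $r=1$, gives
$m\simeq0.035\,|y\kappa|/M$. For example $y=1$, $\sqrt\kappa=100$~GeV and
$M=7\times10^{12}$~GeV give $m\simeq0.05$~eV.

The softness of the breaking matters. If $\kappa$ is replaced by $ck^2$ with $c$
dimensionless, the derivation is unchanged and (\ref{massint}) diverges
quadratically. A mass generated by broken stochastic supersymmetry is therefore
not calculable merely because it is absent at tree level. In the model
(\ref{model}) it is calculable in the usual sense \cite{Calc}, that no counter
term for it is ever required. We show this next.

We use the renormalizability of the Yukawa model in CQFT and the standard power
counting for Langevin field theories \cite{BJW,ZJ}. The dimensions of
$\partial_t$, $\phi$, $\Psi$, $\omega$ and $\pi$ are $2$, $1$, $3/2$, $5/2$ and
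$3$. Power counting states that, once the proper vertices are finite up to
$\ell-1$ loops, their divergence at $\ell$ loops is local. It is polynomial in
$M^2$ and $\kappa$, and has dimension at most six when each of these is counted as
two. Each of its terms contains a stochastic momentum, and it respects the linear
symmetries of the regularized action. We work in the box, whose size does not
affect the counter terms.

Setting the times equal brings no further divergence. A subgraph into which a
large frequency is fed contains $j\geq2$ external lines and $j-1$ extra frequency
integrations. At fixed momentum an external line falls as $\nu^{-1}$ if it ends on
a stochastic momentum, and as $\nu^{-2}$ if it ends on a field. The degree of
divergence is thus at most $6+2(j-1)-\frac92j=4-\frac52j<0$.

Besides (\ref{chiral}), the action is invariant under the CP transformation
\begin{equation}
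 \vec x\to-\vec x,\quad (\Psi,\omega)\to i\gamma_4(\Psi,\omega),\quad
 (\phi_2,\pi_2)\to-(\phi_2,\pi_2),\quad \kappa\to-\kappa. \label{CP}
\end{equation}
Neither symmetry forbids $\bar\omega\Psi$ with a coefficient independent of
$\kappa$. We must first show that at $\kappa=0$ renormalization preserves the
gradient form of (\ref{langevin}). This is known for scalar theories \cite{ZJ},
and \cite{K1} reports it for a Dirac fermion with a Yukawa coupling; see also
\cite{SCKS}. Since our kernel depends on the field, we give a proof.

Set $\kappa=0$ and give $S$ its CQFT counter terms. Five constants remain free:
the normalizations of $\pi$ and $\omega$, the rate $r$, and the coefficients of
the two terms in $K$. By (\ref{generator}) the equal time functions are
independent of these constants and are finite. Suppose that the constants have
been chosen to make the proper vertices finite up to $\ell-1$ loops. At $\ell$
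loops the two normalizations remove the divergences $\pi_a\partial_t\phi_a$ and
$\bar\omega\partial_t\Psi$. The other three constants remove $\pi_a\pi_a$,
$\bar\omega\dsl\omega$ and $\bar\omega\Phi^\dagger\omega$, which are the only
invariants with two stochastic momenta. What is left is a drift term
$\pi_au_a+\bar\omega u_\Psi$. The symmetries restrict it to
\begin{eqnarray}
 u_a&=&c_1\partial^2\phi_a+c_2\phi_a+c_3\phi^2\phi_a+c_4\bar\Psi Y_a\Psi,
 \nonumber\\
 u_\Psi&=&c_5\partial^2\Psi+c_6\Psi+c_7\Phi^\dagger\dsl\Psi
 +c_8\dsl(\Phi\Psi)+c_9\phi^2\Psi .
\end{eqnarray}
Up to finite terms, the $\ell$ loop connected equal time functions are tree graphs
with one insertion of $u$, and we know that these functions are finite. The nine
coefficients are therefore finite as well, provided that the linear map from the
$c_i$ to these tree graphs is one to one.

To check this, denote all fields by $\varphi$, their drift by $B$ and their noise
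matrix by $2\Gamma$. For $O=e^{J\cdot\varphi}$ the stationarity condition at tree
level is $J\cdot B(\varphi_J)+J\cdot\Gamma(\varphi_J)J=0$, with the usual
Grassmann signs. Here $\varphi_J$ is the mean field in the presence of the equal
time source $J$. Without the insertion it solves $\delta S/\delta\varphi=J$. If
adding $u$ to $B$ leaves $\varphi_J$ unchanged to first order, then
$J\cdot u(\varphi_J)=0$ for all $J$. This means that
\begin{equation}
 \int d^4x\left(u_a\frac{\delta S}{\delta\phi_a}+\bar\Psi Du_\Psi\right)=0
 \label{null}
\end{equation}
identically in the fields. We examine the terms of (\ref{null}) in turn. Those
with two scalars only contain $(c_2-c_1k^2)(k^2+M^2)$, so $c_1=c_2=0$. Those with
four scalars only then give $c_3=0$. The four fermion term is
$c_4y^2(\bar\Psi P_+\Psi)(\bar\Psi P_-\Psi)$, so $c_4=0$. The term
$\bar\Psi\dsl(c_5\partial^2+c_6)\Psi$ gives $c_5=c_6=0$. The term with one scalar
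and two fermions, symmetrized in the fermions, is proportional to
$c_7\slashed p\slashed q+\frac12c_8(p^2+q^2)$, so $c_7=c_8=0$. Only
$c_9\phi^2\bar\Psi\dsl\Psi$ remains, and hence $c_9=0$. The map is one to one, and
the induction is complete.

Now restore $\kappa$ and argue by induction again. At each order the divergence
independent of $\kappa$ is the one just removed. Any other divergence is a power
of $\kappa$ times an operator of dimension at most four. The only such operators
invariant under (\ref{chiral}) are
\begin{equation}
 \pi_a\phi_a,\qquad \bar\omega\Psi,\qquad \pi_a\epsilon_{ab}\phi_b,\qquad
 i\bar\omega\gamma_5\Psi .
\end{equation}
All have dimension exactly four, so their coefficients are linear in $\kappa$. The
first two are even under (\ref{CP}) and cannot appear. The third renormalizes
$\kappa$. The fourth is the divergence already seen in (\ref{modelX}). It is
converted into the third by the transformation (\ref{chiral}) with $\alpha$
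proportional to $t$, which changes no equal time function. All Green functions are
therefore made finite by renormalizing the fields, the unit of $t$, and the
parameters $M^2,g,y,h,r,\kappa$. A bare term $\bar\omega\Psi$ is never introduced.
This proves (B).

We turn to (C), and return to the general setting of (A). Let
$T_a=\langle\phi_a(k)\Psi(q)\bar\Psi(-p)\rangle$ at equal times, with the momentum
delta function removed, and put $s=p^2+q^2$. For a given boson history the fermion
covariance obeys
\begin{equation}
 \partial_tG=-KDG-GDK+2K. \label{Lyap}
\end{equation}
At first order in $\phi$ the terms containing $H_a$ cancel, leaving
\[
 (\partial_t+s)\,G_1=-s\,G_0(q)Y_bG_0(p)\,\phi_b .
\]
The solution contributes $-G_0(q)Y_bG_0(p)\int dt\,e^{-st}sC_{ab}$ to $T_a$. The
response of the boson to $-\frac12\bar\Psi Y_b\Psi$ contributes the same
expression with $R_{ab}$ in place of $sC_{ab}$. By (\ref{parts}),
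\begin{equation}
 T_a=-G_0(q)Y_bG_0(p)\left[C_{ab}(k,0)+X_{ab}(k,p^2+q^2)\right]. \label{T}
\end{equation}

This gives a second derivation of the mass. Average (\ref{Lyap}) in the stationary
state. At second order $-2p^2\delta G$ equals
$\int_q[V_a(p,q)T_a+H_aY_bC_{ab}(k,0)G_0(p)]$ plus its charge conjugate. For the
model (\ref{model}) conjugation reverses the sign of $\gamma_5$, and one obtains
the complete one loop correction
\begin{eqnarray}
 \delta G(p)&=&-\frac{G_0(p)}{p^2}
 \left[y^2\int_q\frac{p\cdot q}{q^2E}+\Pi(p^2)\right],\\
 \Pi(p^2)&=&\int_q\left(hy-y^2\frac{p\cdot q}{q^2}\right)
 \frac{\kappa^2}{E\left[(p^2+q^2+rE)^2+\kappa^2\right]} .
\end{eqnarray}
The first integral is the CQFT correction and vanishes at $p=0$. The value
$\Pi(0)$ agrees with (\ref{massint}), so the double pole in $\delta G$ is the
expansion of (\ref{master}).

Euclidean Green functions define a quantum theory with positive norm only if they
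are reflection positive \cite{OS}. There is then a self adjoint Hamiltonian
$\mathsf H\geq0$. Up to contact terms, a three point function is a sum over time
orderings of expressions
\begin{equation}
 \langle0|\,O_1\,(\mathsf H+i\varepsilon_1)^{-1}\,O_2\,
 (\mathsf H-i\varepsilon_3)^{-1}\,O_3\,|0\rangle , \label{spectral}
\end{equation}
where $\varepsilon_i$ is the fourth component of the momentum carried by $O_i$.
For real three momenta it is thus analytic as long as no $\varepsilon_i$ has zero
real part. Every order of CQFT perturbation theory has this property. In our case
fix a real $k$ with $k_4\neq0$, and put $p=l+k/2$ and $q=l-k/2$ with $\vec l$
real. Then (\ref{spectral}) requires $T_a$ to be analytic in the strip
$|{\rm Re}\,l_4|<|k_4|/2$.

Suppose that $m^2\neq0$. By (\ref{master}), $Y_bX_{ab}(k,s)$ is not identically
zero for some $a$ and some real $k$ with $k_4\neq0$. By (\ref{X}) it is a rational
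function of $s$ that vanishes at infinity, so it has a pole, say at $s=s_0$. Since
$s=2l^2+k^2/2$, this is a pole at
\begin{equation}
 l_4^2=-\vec l^{\;2}-\frac{k^2}{4}+\frac{s_0}{2}. \label{pole}
\end{equation}
As $|\vec l\,|$ grows, ${\rm Re}\,l_4$ tends to zero and the pole enters the
strip. There $G_0(p)$ and $G_0(q)$ are regular and invertible, so they cannot
cancel it. Hence (\ref{T}) has no representation of the form (\ref{spectral}).

The same test applies to the term considered in \cite{K1,K2,K3}. Take a vector
field with propagator $\delta_{\mu\nu}/(k^2+M^2)$, $r=1$, and
$F_\mu=f\epsilon_{\mu\nu\lambda\sigma}A_\nu\partial_\lambda A_\sigma$. At first
order in $f$, the stationarity condition for a product of three fields gives
\begin{eqnarray}
 \langle A_\mu(k_1)A_\nu(k_2)A_\rho(k_3)\rangle&=&
 \frac{if\,\epsilon_{\mu\nu\rho\lambda}W_\lambda}{E_1E_2E_3\,(E_1+E_2+E_3)},\\
 W&=&k_1^2(k_3-k_2)+k_2^2(k_1-k_3)+k_3^2(k_2-k_1), \nonumber
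\end{eqnarray}
where $E_i=k_i^2+M^2$. Choose the first two polarizations orthogonal to the plane
of the momenta, and the third in that plane and orthogonal to $k_3$. All three are
transverse, and the numerator is proportional to
\[
 W\cdot k_3=\tfrac12(k_1^2-k_2^2)(5k_3^2-k_1^2-k_2^2).
\]
Put $k_3=k$ and $k_{1,2}=\pm l-k/2$. The denominator $E_1+E_2+E_3$ vanishes at
(\ref{pole}) with $s_0=-k^2-3M^2$, where $l_4$ is imaginary. At that point
$W\cdot k_3=-3(l\cdot k)(2k^2+M^2)\neq0$. The terms independent of $f$, among them
the fermion triangle, are those of CQFT and cannot cancel this pole. The
decoupling of $\partial_\mu A_\mu$ argued in \cite{K2,K3} is therefore not
sufficient for unitarity. This completes the proof of (C).

Two earlier observations are related to (C). Jaffe \cite{Jaffe} showed that SQM of
the free field is not reflection positive at finite stochastic time. Here the
failure occurs in the stationary state. Golterman and Shamir \cite{GS} discuss the
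loss of unitarity caused by a genuine zero of a fermion propagator. Here the
obstruction is found in the three point function, one order before the mass
appears. In the model (\ref{model}) it is small at this order. For real momenta
the bracket in (\ref{T}) differs from its CQFT value by a relative amount of at
most $|\kappa|/(rM^2)$, which is $2\times10^{-22}$ in the example above, and the
pole is reached only at momenta of order $M$.

Broken stochastic supersymmetry can thus produce a small and calculable fermion
mass, and it does so without right handed fields or violation of lepton number.
The mass is not free of parameters, since it depends on the constants $h$, $r$ and
$\kappa$ of the Langevin equations, which also enter other Green functions. Its
price, for every linear force, is a departure from the spectral representation.

These results are perturbative. The absence of a mass counter term holds to all
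orders, but the value of the mass has been found only at one loop. We have not
computed the mass induced by the nonlinear $\pi AA$ term. Nor have we included
electroweak interactions and three families, which would be necessary before
(\ref{mass}) could be compared with neutrino data.

\begin{thebibliography}{99}

\bibitem{Mink} P. Minkowski, Phys. Lett. B {\bf 67} (1977) 421.

\bibitem{Zee} A. Zee, Phys. Lett. B {\bf 93} (1980) 389.

\bibitem{CG} A. G. Cohen and S. L. Glashow, arXiv:hep-ph/0605036.

\bibitem{SMG} J. Wang and Y.-Z. You, Symmetry {\bf 14} (2022) 1475.

\bibitem{K1} A. K. Kapoor, {\it Radiative Corrections as Origin of Tiny Fermion
Masses}, arXiv:1502.07637.

\bibitem{PW} G. Parisi and Y.-S. Wu, Sci. Sinica {\bf 24} (1981) 483.

\bibitem{DH} P. H. Damgaard and H. H\"uffel, Phys. Rep. {\bf 152} (1987) 227.

\bibitem{K2} A. K. Kapoor, Mod. Phys. Lett. A {\bf 34} (2019) 1950176,
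arXiv:1811.03013.

\bibitem{K3} A. K. Kapoor, arXiv:2104.08332; arXiv:2107.08780; arXiv:2401.04137.

\bibitem{Kernel} J. D. Breit, S. Gupta and A. Zaks, Nucl. Phys. B {\bf 233} (1984)
61; P. H. Damgaard and K. Tsokos, Nucl. Phys. B {\bf 235} (1984) 75.

\bibitem{NY} M. Namiki and Y. Yamanaka, Prog. Theor. Phys. {\bf 69} (1983) 1764;
P. C. Martin, E. D. Siggia and H. A. Rose, Phys. Rev. A {\bf 8} (1973) 423.

\bibitem{SW} S. Sethi and G. A. Weiderpass, {\it Supersymmetry and
Nonreciprocity}, arXiv:2602.16824.

\bibitem{HS} T. Harada and S. Sasa, Phys. Rev. Lett. {\bf 95} (2005) 130602.

\bibitem{GS} M. Golterman and Y. Shamir, {\it Symmetric mass generation and the
Nielsen-Ninomiya theorem}, arXiv:2603.15985.

\bibitem{OI} M. Ohzeki and A. Ichiki, Phys. Rev. E {\bf 92} (2015) 012105.

\bibitem{Calc} S. Weinberg, Phys. Rev. Lett. {\bf 29} (1972) 388; H. Georgi and
S. L. Glashow, Phys. Rev. D {\bf 6} (1972) 2977. For soft breaking see
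K. Symanzik, Commun. Math. Phys. {\bf 16} (1970) 48.

\bibitem{BJW} R. Bausch, H. K. Janssen and H. Wagner, Z. Phys. B {\bf 24} (1976)
113.

\bibitem{ZJ} J. Zinn-Justin, Nucl. Phys. B {\bf 275} (1986) 135.

\bibitem{SCKS} R. Sandhya, S. Chaturvedi, A. K. Kapoor and V. Srinivasan, Prog.
Theor. Phys. Suppl. {\bf 111} (1993) 237.

\bibitem{OS} K. Osterwalder and R. Schrader, Commun. Math. Phys. {\bf 31} (1973)
83.

\bibitem{Jaffe} A. Jaffe, {\it Quantum Fields, Stochastic PDE, and Reflection
Positivity}, arXiv:1411.2964.

\end{thebibliography}

\end{document}
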